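\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\UG}[1]{U\!G({#1})}
\newcommand{\qed}{\hspace*{\fill} $\Box$}

\begin{document}

\title{{\bf Vertex-disjoint directed and undirected paths and cycles in highly connected digraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  A mixed graph $H$ describes a routing task in a digraph: prescribed terminals are to be joined by internally
  disjoint paths and cycles, which must be directed for the arcs of $H$ and may ignore directions for the edges of $H$.
  We determine, for every $H$, what high strong connectivity does to this task.
  Either some fixed connectivity guarantees a solution, or the problem is ${\cal NP}$-complete for $k$-strong
  digraphs for every $k$, and a simple condition on $H$ tells which.
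  In particular, no connectivity guarantees a directed path disjoint from an undirected path with prescribed ends.
  We also show that this problem and the ordinary $2$-linkage problem are ${\cal NP}$-complete for simple
  $k$-strong $(k+3)$-regular digraphs, for every $k\geq 2$. Thus {\sc Thomassen}'s theorem on highly connected
  non-$2$-linked digraphs extends to regular digraphs of almost the largest possible connectivity.
\end{abstract}

\section{Introduction}

Graphs and digraphs in this paper are finite, and loops and parallel arcs are allowed.
A digraph is {\em simple} if it has neither; it may still contain a {\em digon}, that is, a pair of opposite arcs.
For terms not defined here see \cite{BG}.
A {\em dipath} or {\em dicycle} of $D$ is directed, whereas a {\em path} or {\em cycle} belongs to the underlying
graph $\UG{D}$, whose edges are the arcs of $D$. We write $P[u,v]$ for the part of $P$ between $u$ and $v$.
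A digraph is {\em $k$-strong} if it has more than $k$ vertices and is strongly connected after the deletion of
any set of fewer than $k$ vertices. It is {\em $d$-regular} if all in- and out-degrees equal $d$.

A {\em pattern} is a mixed graph $H$. Its arcs and edges are its {\em links}, and a link may be a directed or an undirected loop.
Let $f:V(H)\to V(D)$ be an injection; its values are the {\em terminals}.
An {\em $H$-linkage} assigns an $(f(u),f(v))$-dipath to every arc $uv$ of $H$ and an $(f(u),f(v))$-path to every edge $uv$,
where a loop at $u$ receives a dicycle or a cycle through $f(u)$, respectively.
These {\em members} of the linkage must be arc-disjoint, and no inner vertex of a member may be a terminal or lie on another member.
For fixed $H$ we consider the following.

\begin{problem}
  \label{P1}
  Given $D$ and $f$, decide whether there is an $H$-linkage.
\end{problem}

If $H$ consists of two disjoint arcs then this is the {\em $2$-linkage problem}.
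If $H$ consists of an arc and an edge disjoint from it then we call it the {\em mixed $2$-linkage problem}.

{\sc Fortune}, {\sc Hopcroft} and {\sc Wyllie} \cite{FHW} classified the patterns without edges:
Problem \ref{P1} is polynomial if the arcs have a common tail or a common head, and ${\cal NP}$-complete otherwise.
{\sc Bang-Jensen} and {\sc Kriesell} \cite{BK09} extended this to all patterns by showing that one arc together with one edge
already causes ${\cal NP}$-completeness.
Later work showed that connectivity can remove the difficulty of a mixed problem.
Deciding whether there is a dicycle disjoint from a cycle, with no vertices prescribed, is ${\cal NP}$-complete in general, as proved by
{\sc Bang-Jensen}, {\sc Kriesell}, {\sc Maddaloni} and {\sc Simonsen} \cite{BKMS}, but it is polynomial for strongly connected digraphs \cite{BK11}.
When a vertex of the cycle is prescribed, strong connectivity no longer suffices (see \cite{BK11}).
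This raises the question of what higher connectivity does to Problem \ref{P1}.

The two pure cases have opposite answers. For graphs, {\sc Jung} \cite{Jung} and {\sc Larman} and {\sc Mani} \cite{LM} proved that
high connectivity forces every linkage. We use the following bound.

\begin{theorem}\cite{TW}
  \label{TWthm}
  If $s_1,t_1,\dots,s_m,t_m$ are distinct vertices of a $10m$-connected graph then there are disjoint $(s_i,t_i)$-paths, $i=1,\dots,m$.
\end{theorem}

For digraphs, {\sc Thomassen} \cite{Th} constructed $k$-strong no-instances of the $2$-linkage problem for every $k$,
and the problem remains ${\cal NP}$-complete at every connectivity (see also \cite{EMW}).
High connectivity does suffice in special classes, such as tournaments \cite{Pok} and split digraphs \cite{CBYZ},
and it makes the problem tractable if vertices may be used twice \cite{EMW}.

We settle the question for all patterns. Call $H$ {\em tame} if it has no arcs, or if both of the following hold.
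\begin{itemize}
  \item[(T1)] The arcs of $H$ have a common tail or a common head.
  \item[(T2)] Apart from undirected loops, any two links of $H$ have a common end.
\end{itemize}

\begin{theorem}
  \label{main}
  Let $H$ be a pattern, and let $n$ be its total number of vertices and links.
  \begin{itemize}
    \item[(i)] If $H$ is tame then every $11n^4$-strong digraph has an $H$-linkage for every choice of the terminals.
    \item[(ii)] If $H$ is not tame then, for every $k$, there are $k$-strong no-instances, and Problem \ref{P1} is ${\cal NP}$-complete
      for $k$-strong digraphs.
  \end{itemize}
\end{theorem}

The dividing line is not the one of \cite{BK09}. A dicycle through one given vertex and a disjoint cycle through another are hard to find in general,
but they exist in every $4$-strong digraph (Corollary \ref{four}).
On the other hand, {\sc Thomassen}'s phenomenon does not need two directed paths.
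It occurs for the mixed $2$-linkage problem, and even when $H$ is a path of three links of which only the middle one is an arc.

Regularity is known to force strongly connected structure in digraphs, see {\sc Steiner} \cite{St}, so one might hope that it restores linkages.
{\sc Sun} and {\sc Yeo} \cite{SY} proved that the $2$-linkage problem is ${\cal NP}$-complete for Eulerian digraphs.
Our second result shows that even regularity and almost the largest possible connectivity together do not help.

\begin{theorem}
  \label{regular}
  For every $k\geq 2$, both the $2$-linkage problem and the mixed $2$-linkage problem have no-instances among the simple
  $k$-strong $(k+3)$-regular digraphs, and both are ${\cal NP}$-complete for these digraphs.
\end{theorem}

For patterns without edges, Theorem \ref{main} is essentially contained in {\sc Menger}'s theorem and \cite{Th}.
What is new is the classification of the mixed patterns, and Theorem \ref{regular}.
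The idea of making a planar digraph highly connected by arcs which the wanted dipath cannot use goes back to \cite{Th},
and the idea of letting the dipath select one vertex from each clause is taken from \cite{BKMS}.
We have not optimized the bound in Theorem \ref{main}(i). We prove Theorem \ref{regular} only for the two patterns named in it,
and we do not know if $k+3$ can be replaced by $k$.

Section \ref{S2} treats the tame patterns. Section \ref{S3} contains the reduction behind all the hardness results.
It is applied to two different host digraphs in Sections \ref{S4} and \ref{S5}.

\section{Tame patterns}
\label{S2}

In this section $Z$ is the set of terminals and $p=|Z|$. We identify the vertices of $H$ with the terminals.
Note that $\UG{D}$ is $k$-connected if $D$ is $k$-strong.

\begin{lemma}
  \label{edges}
  If $H$ has $m$ edges and no arcs then every $(p+10m)$-connected graph has an $H$-linkage.
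\end{lemma}

{\bf Proof.}
For each of the $2m$ ends of the edges, choose a neighbour of that terminal outside $Z$, all of these being distinct.
Delete $Z$ and apply Theorem \ref{TWthm}.
\qed

\begin{lemma}
  \label{star}
  If the links of $H$ are $m$ arcs with a common tail $s$ then every $(p+m)$-strong digraph has an $H$-linkage.
\end{lemma}

{\bf Proof.}
For each arc choose an in-neighbour of its head outside $Z$, all of these being distinct.
By {\sc Menger}'s theorem, $D-(Z\setminus\{s\})$ has dipaths from $s$ to these $m$ vertices which meet only in $s$.
Extend each of them by one arc.
\qed

The next proof uses a standard rerouting argument.

\begin{lemma}
  \label{triangle}
  Let $s,u,v$ be distinct. If the links of $H$ are $m$ arcs $su$, $m$ arcs $sv$ and $m$ edges $uv$ then every $(p+4m)$-strong digraph has an $H$-linkage.
\end{lemma}

{\bf Proof.}
Lemma \ref{star} gives a linkage consisting of a set ${\cal A}$ of $2m$ dipaths from $s$ to $u$ and a set ${\cal B}$ of $2m$ dipaths from $s$ to $v$.
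Let ${\cal Q}$ be a set of $m$ internally disjoint $(u,v)$-paths in $\UG{D}-(Z\setminus\{u,v\})$ with as few edges outside
${\cal A}\cup{\cal B}$ as possible.

Suppose that an inner vertex of $A\in{\cal A}$ lies on a path of ${\cal Q}$. Let $w$ be the last such vertex on $A$, say $w\in V(Q)$.
We may replace $Q[u,w]$ by $A[w,u]$, so by minimality all edges of $Q[u,w]$ belong to ${\cal A}\cup{\cal B}$.
As $Q[u,w]$ avoids $s$ and $v$, it equals $A[w,u]$. Hence the first edge of $Q$ is the last arc of $A$.
This can happen for at most $m$ members of ${\cal A}$, and likewise for at most $m$ members of ${\cal B}$.
The remaining members, together with ${\cal Q}$, contain the linkage.
\qed

Undirected loops can be added to any linkage at a small cost.

\begin{lemma}
  \label{loops}
  Let ${\cal L}$ be a linkage with $N$ members, and let $c_1,\dots,c_r$ be terminals, not necessarily distinct. Put $T=Nr+1$, and suppose
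  that $\UG{D}$ is $(p+rT+10r)$-connected. Then there are cycles through $c_1,\dots,c_r$, one for each index,
  which form a linkage together with all but at most $r$ members of ${\cal L}$.
\end{lemma}

{\bf Proof.}
Let $W$ be the set of inner vertices of the members of ${\cal L}$. If $|W|<rT$ then apply Lemma \ref{edges} to $\UG{D}-W$.

Otherwise choose disjoint sets $N_1,\dots,N_r$ outside $Z$, where $N_j$ consists of $T$ neighbours of $c_j$.
By {\sc Menger}'s theorem, $\UG{D}-Z$ has $rT$ disjoint paths from $N_1\cup\dots\cup N_r$ to $W$, each meeting $W$ only in its last vertex.
Give that vertex colour $j$ if the path starts in $N_j$. For every $j$, some member of ${\cal L}$ contains at least $r+1$ vertices of colour $j$.
Assign $j$ to such a member.

Walk along the interior of a member until one of the colours assigned to it has been seen twice, and give the subpath between these two vertices to that colour.
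Each other assigned colour has been seen at most once. Now forget the colour just served, and repeat the procedure on the rest of the member.
In this way all colours receive disjoint subpaths. The subpath of colour $j$, the two paths ending in its ends, and $c_j$ form the required cycle.
These cycles meet the interiors of at most $r$ members.
\qed

\medskip

{\bf Proof of Theorem \ref{main}(i).}
By Lemma \ref{edges} we may assume that $H$ has an arc. Let $r$ be the number of undirected loops.
Obtain $H_0$ from $H$ by deleting these loops and replacing every other link by $r+1$ copies. Then $H_0$ has $N\leq n^2$ links.
Since we may reverse all arcs of both $H$ and $D$, we assume that the arcs have a common tail $s$.

By (T2), either all links of $H_0$ contain one vertex $c$, or they form a triangle with multiple sides and without loops.
In the first case, if $c\not=s$ then all arcs have head $c$, and we reverse all arcs again. So we may assume that $c=s$.
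We direct the edges away from $s$ and apply Lemma \ref{star}.
In the second case we direct the edges at $s$ away from $s$ and apply Lemma \ref{triangle} with $m=N$.
In both cases we obtain an $H_0$-linkage, as $p+4N\leq 5n^2$.

Finally, $p+r(Nr+1)+10r\leq 11n^4$. So Lemma \ref{loops} provides cycles for the undirected loops, and at least one copy of every other link survives.
\qed

\begin{corollary}
  \label{four}
  If $b,c$ are distinct vertices of a $4$-strong digraph $D$ then there is a dicycle through $b$ which is disjoint from a cycle through $c$.
\end{corollary}

{\bf Proof.}
Lemma \ref{star} gives two dicycles $B_1,B_2$ in $D-c$, neither a loop, which meet exactly in $b$.
If $B_1$ has only two vertices then $\UG{D}-V(B_1)$ is $2$-connected, and we are done.
Otherwise $\UG{D}-b$ has three paths from $c$ to $V(B_1\cup B_2)\setminus\{b\}$ which meet each other only in $c$, and meet $B_1\cup B_2$ only in their ends.
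Two of them end on the same $B_i-b$, and they yield a cycle through $c$ avoiding the other dicycle.
\qed

\section{Digraphs with a planar frame}
\label{S3}

A {\em frame} is a digraph $F$ together with a spanning subdigraph $G$, drawn without crossings in a closed disc, with the following properties.
\begin{itemize}
  \item[(F1)] The bounding circle contains a sequence of vertices, the {\em rim}, which starts with $s$ and ends with $t$.
    We denote its order along the circle by $\prec$. The part of the circle between $t$ and $s$ which avoids the rim contains a vertex $y$.
    The vertices on this part are called {\em upper}.
  \item[(F2)] The rim contains vertices $s\prec a\prec z\prec b\prec t$. The rim vertices strictly between $a$ and $b$ form the {\em gap}.
  \item[(F3)] If $uv$ is an arc of $F$ not in $G$ then $u,v$ are rim vertices outside the gap, and $v\prec u$.
  \item[(F4)] $G$ contains disjoint dipaths from $s$ to $a$, from $y$ to $z$, and from $b$ to $t$.
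\end{itemize}
The drawing is only used through the following fact.
\begin{itemize}
  \item[$(*)$] Two paths of $\UG{G}$ have a common vertex if their four ends are distinct and alternate on the circle.
\end{itemize}

Let $\Gamma$ be a digraph with four distinct vertices $a^*,b^*,z^*,q$. To {\em insert} $\Gamma$ into $F$ means to take their disjoint union,
to add the {\em connecting arcs} $aa^*$, $zz^*$, $b^*b$, and to add any number of {\em return arcs}.
A return arc goes from a rim vertex after $b$ to $\Gamma$, or from $\Gamma$ to a rim vertex before $a$.
Throughout this section, $D$ is obtained in this way.

A {\em jump} is a dipath of $D$ with at least one arc whose ends are in $G$, but which has no arc and no inner vertex in $G$.
Both its ends are on the rim. A jump from $u$ to $v$ is {\em forward} if $u\prec v$, and {\em backward} otherwise. The definitions imply the following.
\begin{itemize}
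  \item[(J)] Every forward jump leads from $a$ or $z$ to $b$. No jump ends in the gap, and $z$ is the only vertex of the gap where a jump can start.
\end{itemize}

\begin{lemma}
  \label{trap}
  Let $v\not=s,t$ be a rim vertex, and let $P_0$ be a path of $\UG{G}$ joining $v$ to $s$ or to $t$.
  If a dipath of $D-V(P_0)$ leads from a rim vertex before $v$ to a rim vertex after $v$, then $v$ is in the gap.
\end{lemma}

{\bf Proof.}
Among the rim vertices on the dipath there are two successive ones $w,w'$ with $w\prec v\prec w'$.
The part between them lies in $G$ or is a jump. By $(*)$ it does not lie in $G$.
So it is a forward jump, and (J) gives $a\prec v\prec b$.
\qed

Call an $(s,t)$-dipath {\em proper} if it consists of an $(s,a)$-dipath of $G$, a jump from $a$ to $b$, and a $(b,t)$-dipath of $G$.
The interior of this jump is an $(a^*,b^*)$-dipath of $\Gamma$.

\begin{lemma}
  \label{barrier}
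  Let $P$ be an $(s,t)$-dipath of $D$, and suppose that $\UG{G}-V(P)$ contains a path from an upper vertex to a rim vertex $w$.
  Then $w$ is in the gap. If $w=z$ then $P$ is proper.
\end{lemma}

{\bf Proof.}
By $(*)$, $P$ does not lie in $G$, so it contains a jump. Let $v$ be the vertex where its first jump starts, and let $u$ be the vertex where its last jump ends.
Then $P[s,v]$ and $P[u,t]$ lie in $G$.

If the first jump is backward then we apply Lemma \ref{trap} to $P_0=P[s,v]$ and the part of $P$ after that jump.
It follows that $v$ is in the gap, so $v=z$ by (J). Hence either $v=z$, or the first jump leads from $v=a$ to $b$.

If the last jump is backward then we apply Lemma \ref{trap} to $P_0=P[u,t]$ and the part of $P$ before that jump.
It follows that $u$ is in the gap, contradicting (J). Hence the last jump is forward, and $u=b$.

Applying $(*)$ to $P[s,v]$ and to $P[b,t]$ gives $v\prec w\prec b$, so $w$ is in the gap.
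If $w=z$ then $v=a$. Then the first and the last jump both end in $b$, so they coincide and $P$ is proper.
\qed

The only arc outside $G$ which is incident with the gap is $zz^*$. So Lemma \ref{barrier} has the following consequence.

\begin{corollary}
  \label{exit}
  Let $P$ be an $(s,t)$-dipath of $D$, and let $Q$ be a $(y,q)$-path in $\UG{D}-V(P)$. Then $P$ is proper, and the first edge of $Q$ outside $G$ is $zz^*$.
\end{corollary}

\begin{lemma}
  \label{directed}
  $D$ has disjoint dipaths from $s$ to $t$ and from $y$ to $q$ if and only if $\Gamma$ has disjoint dipaths from $a^*$ to $b^*$ and from $z^*$ to $q$.
\end{lemma}

{\bf Proof.}
Dipaths in $\Gamma$ extend to dipaths in $D$ by (F4). Conversely, let $P,Q$ be the dipaths in $D$.
By Corollary \ref{exit}, $P$ is proper and $Q$ enters $\Gamma$ at $z^*$. It suffices to show that $Q$ then stays in $\Gamma$.
As $a,b\in V(P)$, it could only leave to a rim vertex before $a$, and it would have to return to $\Gamma$ from a rim vertex after $a$.
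Since $a$ is not in the gap, this contradicts Lemma \ref{trap} with $P_0=P[s,a]$.
\qed

\medskip

We now describe the digraphs to be inserted. Fix $k\geq 2$. Each of them will be simple, and will come with a set $C$ of at least four vertices such that the following holds,
where degrees include the three connecting arcs.
\begin{itemize}
  \item[(C)] The vertices of $C$ have in- and out-degree at most $3$. Every other vertex of $\Gamma$ has in- and out-degree exactly $k+3$, and has
    at least $k$ in-neighbours and at least $k$ out-neighbours in $C$.
\end{itemize}

\bigskip

\centerline{\bf The directed insert.}

The $2$-linkage problem is ${\cal NP}$-complete \cite{FHW}. It remains so for simple digraphs with in- and out-degrees at most $2$:
delete the loops, subdivide all arcs, and replace each original vertex by a binary in-tree and a binary out-tree with a common root.
A {\em directed insert} is such an instance $\Gamma$, asking for dipaths from $a^*$ to $b^*$ and from $z^*$ to $q$, with $C=V(\Gamma)$.

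\bigskip

\centerline{\bf The mixed insert.}

Let ${\cal F}$ be an instance of {\sc 3SAT} with $\nu\geq 1$ variables and $m\geq 1$ clauses. Take vertices $u_0,\dots,u_\nu$.
For each of the two literals $\lambda$ of the $i$th variable, add a path
\[ W_\lambda=u_{i-1}\,w_0\,o_1\,w_1\,\dots\,o_h\,w_h\,u_i \]
with new inner vertices, where $o_1,\dots,o_h$ represent the $h\geq 0$ occurrences of $\lambda$ in ${\cal F}$.
Direct its edges as $u_{i-1}w_0$ and $w_hu_i$ and, otherwise, towards the $o_j$. Let $O$ be the set of all vertices so far.

Let $V_j$ consist of the three vertices which represent the occurrences in the $j$th clause.
Add vertices $v_0,\dots,v_m$, and the arcs $v_{j-1}o$ and $ov_j$ for all $j$ and all $o\in V_j$.
At this point all in- and out-degrees are at most $3$.
Give each vertex of $O$ new private out-neighbours and new private in-neighbours until its in- and out-degree are $k+3$, except that $u_0$ stops at in-degree $k+2$.
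Let $A$ be the set of the new out-neighbours and $B$ the set of the new in-neighbours.
Add a dipath which runs through all of $A$ and then to $v_0$, and a dipath which runs from $v_m$ through all of $B$.

Let $a^*$ be the first vertex of $A$, let $b^*$ be the last vertex of $B$, and put $z^*=u_0$, $q=u_\nu$ and $C=A\cup\{v_0,\dots,v_m\}\cup B$.
This is the {\em mixed insert} of ${\cal F}$. It satisfies (C).

\begin{lemma}
  \label{sat}
  In the mixed insert, every $(a^*,b^*)$-dipath contains $C$. There is such a dipath which is disjoint from a $(u_0,u_\nu)$-path in $\UG{\Gamma[O]}$
  if and only if ${\cal F}$ is satisfiable.
\end{lemma}

{\bf Proof.}
The dipath has to run through $A$ to $v_0$. The out-neighbours of $v_{j-1}$ form $V_j$, and those of a vertex of $V_j$ are $v_j$ and vertices of $A$.
So the dipath visits $v_0,\dots,v_m$, with one vertex of $V_j$ between $v_{j-1}$ and $v_j$, and then enters $B$.
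It cannot go from $B$ to $O$, because all arcs leaving $O$ end in vertices which it has already used. So it runs through $B$.
Conversely, any choice of one vertex from each $V_j$ gives an $(a^*,b^*)$-dipath.

A $(u_0,u_\nu)$-path in $\UG{\Gamma[O]}$ amounts to a choice of one of the two paths $W_\lambda$ for each variable.
Call $\lambda$ true if $W_\lambda$ is not chosen. The path avoids a vertex of every $V_j$ if and only if this assignment satisfies ${\cal F}$.
\qed

\begin{lemma}
  \label{mixed}
  Let $\Gamma$ be the mixed insert of ${\cal F}$, and suppose that no return arc is incident with $O$.
  Then $D$ has an $(s,t)$-dipath disjoint from a $(y,q)$-path if and only if ${\cal F}$ is satisfiable.
\end{lemma}

{\bf Proof.}
If ${\cal F}$ is satisfiable then combine Lemma \ref{sat} with (F4). Conversely, let $P,Q$ be the dipath and the path.
By Corollary \ref{exit}, $P$ is proper and $Q$ enters $O$ via $zu_0$. By Lemma \ref{sat}, $P$ contains $C$.
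All other edges leaving $O$ end in $C$, so $Q$ stays in $O$ until it reaches $u_\nu$. Hence ${\cal F}$ is satisfiable, again by Lemma \ref{sat}.
\qed

\section{\boldmath$k$-strong digraphs}
\label{S4}

This section proves Theorem \ref{main}(ii). We first treat three basic patterns, and then reduce them to all the others.

Let $k\geq 2$. Take four plane rooted trees side by side, with roots $s,y,x,t$ from left to right, all on level $0$.
Every vertex on the levels $0,\dots,k+4$ has $k$ children, and the vertices on level $k+5$ are leaves.
For $1\leq i\leq k+4$, join the vertices of level $i$ from left to right by a path, called {\em row $i$}, with first vertex $l_i$ and last vertex $r_i$.
Replace every edge by a digon. The result is $G$. It has a drawing in a disc with upper vertices $x,y$ and with rim
\[ s,\ l_1,\dots,l_{k+4},\ \mbox{the leaves from left to right},\ r_{k+4},\dots,r_1,\ t. \]
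Put $a=l_{k+1}$, $z=l_{k+2}$, $z'=l_{k+3}$, $b=l_{k+4}$, $L=\{l_1,\dots,l_k\}$ and $R=\{r_1,\dots,r_k\}$.
Obtain $F$ from $G$ by adding all arcs from the leaves to $L$ and from $R$ to the leaves.

The following four {\em standard dipaths} of $G$ are disjoint.
\begin{itemize}
  \item From $s$ along $l_1,l_2,\dots$ to $a$.
  \item From $y$ via its last child down to level $k+2$, and then left to $z$.
  \item From $x$ down to level $k+3$, and then left to $z'$.
  \item From $b$ along row $k+4$ to $r_{k+4}$, and then along $r_{k+3},\dots,r_1$ to $t$.
\end{itemize}
So $F$ is a frame. Insert a directed or mixed insert $\Gamma$, taking as return arcs all arcs from $R$ to $C$ and from $C$ to $L$. Call the result $D$.

\begin{lemma}
  \label{strong}
  $D$ is $k$-strong.
\end{lemma}

{\bf Proof.}
Let $|S|<k$. Some row $i\leq k$ avoids $S$; let $X$ be the strong component of $D-S$ containing it.
Every leaf and every vertex of $C$ has an arc to $l_i$ and an arc from $r_i$, so it is in $X\cup S$.
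Every other vertex of $G$ is joined to $k$ leaves by paths of digons which meet only in that vertex, so it is in $X\cup S$.
By (C), the same holds for the remaining vertices of $\Gamma$.
\qed

For the mixed insert, let $D^+$ be obtained from $D$ by adding the arcs $z's$ and $tq$.

\begin{lemma}
  \label{three}
  $D^+$ has a linkage consisting of an $(s,t)$-dipath, a $(y,t)$-path and an $(x,s)$-path if and only if ${\cal F}$ is satisfiable.
\end{lemma}

{\bf Proof.}
If ${\cal F}$ is satisfiable then combine Lemma \ref{sat} with the standard dipaths and the two new arcs.

Conversely, let $P,Q_y,Q_x$ be the three members. The dipath $P$ uses neither new arc, so Lemma \ref{barrier} applies to it.
Hence, if $Q\in\{Q_x,Q_y\}$ does not lie in $G$ then its first edge outside $G$ is $zu_0$ or $z's$.
If this edge is $zu_0$ then $P$ is proper and contains $C$. So $Q$ stays in $O$ until it leaves via the edge between $u_\nu$ and $t$,
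and ${\cal F}$ is satisfiable by Lemma \ref{sat}.

Suppose that this happens for neither path. Since $Q_y$ avoids $s$, it lies in $G$. Moreover, $Q_x$ contains a path of $\UG{G}$ from $x$ to $s$ or to $z'$.
The vertices $t,x,y,s,z'$ appear in this cyclic order on the circle, so $Q_x$ meets $Q_y$ by $(*)$, a contradiction.
\qed

The standard dipaths leave room for some additional edges of the pattern.

\begin{lemma}
  \label{reserve}
  If $k\geq 3r+1$ then $\UG{G}$ has a linkage consisting of $r$ paths between $s$ and $y$, $r$ cycles through $s$ and $r$ cycles through $y$,
  whose inner vertices avoid the standard dipaths, and which uses no arc with head $s$ or $y$.
\end{lemma}

{\bf Proof.}
The $i$th path goes from $s$ to its $i$th child from the right and down to level $i$. It follows row $i$ to a descendant of the $i$th child of $y$ from the left
(or to that child itself, if $i=1$), and then goes up to $y$. These paths are nested and internally disjoint.
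They avoid the subtrees of the first child of $s$ and of the last child of $y$.
At least $2r$ further consecutive children of $s$ remain, and they form $r$ triangles with $s$. The same holds for $y$.
From each digon at $s$ or $y$ we use the arc leaving that vertex.
\qed

\begin{lemma}
  \label{types}
  If $H$ is not tame then it contains one of the following.
  \begin{itemize}
    \item[(I)] Arcs $e_1,e_2$ with different tails and different heads.
    \item[(II)] An arc $e_1$ and a non-loop edge $e_2$ without a common end.
    \item[(III)] Disjoint non-loop edges $e_2,e_3$, and an arc $e_1$ with head in $e_2$ and tail in $e_3$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
Suppose that (T1) fails, and take two arcs with different tails. If they have the same head then take an arc with another head.
Its tail differs from one of the two tails. So we have (I).

Suppose that (T1) holds, and take two links violating (T2). They are not both arcs. If one is an arc then we have (II).
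Otherwise take any arc of $H$. Either it misses one of the two edges, which gives (II), or it joins them, which gives (III).
\qed

\medskip

{\bf Proof of Theorem \ref{main}(ii).}
Membership in ${\cal NP}$ is clear. Let $H$ have $r$ links, and call the links from Lemma \ref{types} {\em basic}.
Carry out the construction of this section with $\max\{k+4,3r+1\}$ in place of $k$, and define a digraph $D_1$ with a set $Z$ of four terminals as follows.
In case (I), $D_1=D$ with a directed insert, and in case (II), $D_1=D$ with a mixed insert; here $Z=\{s,t,y,q\}$.
In case (III), $D_1=D^+$ and $Z=\{s,t,y,x\}$.

By Lemmas \ref{directed}, \ref{mixed} and \ref{three}, it is ${\cal NP}$-hard to decide if $D_1$ has the linkage described there, which we call a {\em basic linkage}.
No arc joins two vertices of $Z$, and $D_0=D_1-Z$ is $k$-strong by Lemma \ref{strong}.

Let $\pi:Z\to V(H)$ be such that $e_1$ is an arc from $\pi(s)$ to $\pi(t)$, and such that
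$e_2$ is an arc from $\pi(y)$ to $\pi(q)$ in case (I), $e_2$ joins $\pi(y)$ and $\pi(q)$ in case (II),
and $e_2=\pi(y)\pi(t)$ and $e_3=\pi(x)\pi(s)$ in case (III).
We build $D'$ from $D_0$ by adding $V(H)$ as a set of new vertices, which will be the terminals.
\begin{itemize}
  \item If a member of the basic linkage is a dipath from $v$ to $w$, then $\pi(v)$ receives the out-neighbours of $v$, and $\pi(w)$ receives the in-neighbours of $w$.
    If $v$ is an end of an undirected member then $\pi(v)$ receives the in- and the out-neighbours of $v$.
    By Lemma \ref{types}, no vertex receives out-neighbours from two vertices of $Z$, and the same holds for in-neighbours.
  \item A vertex of $H$ which has received no out-neighbours gets arcs to all of $D_0$. One which has received no in-neighbours gets arcs from all of $D_0$.
  \item Call a non-basic edge {\em special} if its ends lie in $\{\pi(s),\pi(y)\}$. For every non-basic arc of $H$, add a copy to $D'$.
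    For every non-basic edge which is not special, add an arc between its ends whose tail is outside $\{\pi(s),\pi(y)\}$. These are the {\em direct arcs}.
\end{itemize}
Every new vertex has at least $k$ in- and out-neighbours in $D_0$, so $D'$ is $k$-strong.

\medskip

{\bf Claim.} $D'$ has an $H$-linkage if and only if $D_1$ has a basic linkage.

If there is a basic linkage then there is one which runs through $G$ along the standard dipaths. It serves the basic links.
Lemma \ref{reserve} serves the special edges, and the direct arcs serve all other links.

Conversely, take an $H$-linkage in $D'$. Let $e$ be a basic arc. Its tail is $\pi(s)$ or $\pi(y)$, so $D'$ has fewer direct arcs with the tail and head of $e$
than $H$ has such arcs. Hence one of these arcs of $H$ is served by a dipath or dicycle through $D_0$.
Similarly, for a basic edge $e$, some link with the same ends as $e$ is served by a path through $D_0$.
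The links selected in this way are distinct. By the choice of the neighbourhoods, their members correspond to a basic linkage of $D_1$. This proves the claim.

\medskip

For fixed $k$ and $H$ the construction takes polynomial time, which proves ${\cal NP}$-hardness.
Applied to a no-instance, it gives a $k$-strong no-instance.
\qed

\section{Regular digraphs}
\label{S5}

The digraphs of Section \ref{S4} have vertices of unbounded degree in $L\cup R$.
To prove Theorem \ref{regular} we use a different frame, in which every return arc has its own end on the rim.

Let $k\geq 2$ and $d=k+3$, and let $\Gamma$ be a directed or mixed insert. Put
\[ N=d\,|V(\Gamma)|-|A(\Gamma)|-3,\qquad \rho=1+2+\dots+(d-2),\qquad h=\rho+2. \]
Counting the connecting arcs, the in-degrees in $\Gamma$ fall short of $d$ by $N+1$ in total, and the out-degrees by $N+2$.
By (C), all of this shortfall occurs in $C$, each vertex of $C$ lacks at least $k$ arcs in each direction, and $N\geq 1$.

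\bigskip

\centerline{\bf The frame.}

We define a plane rooted tree $T$. Its root $y$, on level $0$, has $d$ children. The first of them is $s$ and the last is $t$.
The vertices on levels $1$ and $h$ have $d-1$ children, and those on levels $2,\dots,h-1$ have $d-2$ children.
The vertices on level $h+1$ are leaves, with one exception $m_1$, which is a descendant of neither $s$ nor $t$.

From $m_1$ a path $m_1m_2\dots m_Nz$ descends. For $j\leq N$, the children of $m_j$ are, from left to right, $d-2$ leaves, the next vertex of this path,
and one more leaf. Let $l_j$ be its first and $r_j$ its last child. The vertex $z$ has $d-1$ children, all leaves.
Let $l_0$ be the first of them, and let $a,b$ be the last two, in this order.
Let $w_1,\dots,w_n$ be the leaves of $T$ from left to right.

The digraph $G$ consists of the following arcs.
\begin{itemize}
  \item A digon for every edge of $T$, except that the arcs $zl_0$ and $m_jl_j$, $r_jm_j$ $(1\leq j\leq N)$ are left out.
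  \item On each of the $\rho$ levels $2,\dots,h-1$, a dipath through all vertices from left to right, called a {\em row}.
  \item The dipaths $w_1w_2\dots a$ and $b\dots w_{n-1}w_n$ along the leaves.
\end{itemize}
No arc of $G$ joins $a$ and $b$, so $G$ can be drawn in a disc with $z$ on the circle between them. The vertex $y$ is upper.
The rim consists of the first vertices of the levels $1,\dots,h$, then $w_1,\dots,a,z,b,\dots,w_n$, and then the last vertices of the levels $h,\dots,1$.

For $1\leq i\leq\sigma\leq d-2$, a {\em lane of span $\sigma$} is the dipath which visits the leaves $w_j$ with $j\equiv i \pmod{\sigma}$ in decreasing order of $j$.
There are $\rho$ lanes. Match them with the rows. Close each lane and its row to a dicycle, by an arc from the end of the row to the start of the lane and
an arc from the end of the lane to the start of the row. Let $F$ be $G$ together with all these dicycles. Then (F3) holds.

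For (F4), go from $s$ down the left side of $T$ to $w_1$ and along the leaves to $a$; go from $y$ down $T$ to $z$;
and go from $b$ along the leaves to $w_n$ and up the right side of $T$ to $t$. So $F$ is a frame.

\bigskip

\centerline{\bf Degrees and connectivity.}

Put $L=\{w_1,l_0,l_1,\dots,l_N\}$ and $R=\{w_n,r_1,\dots,r_N\}$. The vertices of $L$ precede $a$, and those of $R$ follow $b$.
Every leaf lies on one lane of each of the $d-2$ spans. So, once the connecting arcs are added, every vertex of $F$ has in- and out-degree $d$,
except that each vertex of $L$ lacks one entering arc and each vertex of $R$ lacks one leaving arc.
As $|R|=N+1$ and $|L|=N+2$, we can add one return arc from each vertex of $R$ to $C$, and one from $C$ to each vertex of $L$,
so that the resulting digraph $D$ is $d$-regular. It is simple, and every vertex of $C$ has at least $k$ in-neighbours in $R$ and at least $k$ out-neighbours in $L$.

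\begin{lemma}
  \label{regstrong}
  $D$ is $k$-strong.
\end{lemma}

{\bf Proof.}
Let $|S|<k$, and call the vertices outside $S$ {\em surviving}. The $d-2$ dicycles whose lanes have span $d-2$ are disjoint, so one of them, $B_0$, avoids $S$.
Let $X$ be the strong component of $D-S$ containing $B_0$.

Call $w_i$ {\em central} if $d-1\leq i\leq n-d+2$. Its out-neighbours include $w_{i-1},\dots,w_{i-d+2}$, and one of these is on $B_0$.
Likewise it has an in-neighbour on $B_0$. So all surviving central leaves are in $X$.

Every vertex on level $h$ is joined by a digon to a central leaf. Hence every vertex on one of the levels $0,\dots,h-1$
is joined to at least $d-2$ central leaves by paths of digons which meet only in that vertex. If it survives then it is in $X$.
In particular, this holds for the vertices of the rows.

Every leaf has $d-2$ distinct out-neighbours on the dicycles, and each of them is an earlier leaf or belongs to a row. One of them survives.
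By induction on $i$, every surviving leaf $w_i$ reaches $X$ in $D-S$. Symmetrically, it can be reached from $X$. So all surviving leaves are in $X$.

Each remaining vertex of $T$ is on level $h$ or is one of $m_1,\dots,m_N,z$, and is joined by digons to at least $d-3=k$ leaves.
Each vertex of $C$ has at least $k$ leaves as in-neighbours and at least $k$ as out-neighbours. So these vertices are in $X$ if they survive.
By (C), the same holds for the other vertices of $\Gamma$.
\qed

\medskip

{\bf Proof of Theorem \ref{regular}.}
For fixed $k$, the levels $0,\dots,h+1$ of $T$ have constant size, and $N$ is linear in the size of $\Gamma$. So $D$ is constructed in polynomial time.
It is simple and $(k+3)$-regular, it is $k$-strong by Lemma \ref{regstrong}, and its return arcs meet $\Gamma$ only in $C$.
With directed inserts, Lemma \ref{directed} reduces the $2$-linkage problem to its restriction to these digraphs.
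With mixed inserts, Lemma \ref{mixed} reduces {\sc 3SAT} to the mixed $2$-linkage problem for them.
Both problems are in ${\cal NP}$, and both reductions turn no-instances into no-instances.
\qed

\end{document}
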